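# A short proof of homogenization for the Stokes system with a stochastic Fourier boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the homogenization theorem of Bessaih, Efendiev and Maris for the Stokes system in a perforated domain with a noisy dynamical condition on the holes. The proof consists of one deterministic stationary limit, a norm identity for self-adjoint semigroups, and the Itô isometry. It needs no pressure in the perforated domain, no two-scale convergence and no stochastic energy estimate. For deterministic initial data it upgrades weak convergence to mean-square convergence.

## 1. Introduction

Let $D_\varepsilon\subset D$ be a periodically perforated domain, and let $\Gamma_\varepsilon$ be the boundary of its holes. Bessaih, Efendiev and Maris [BEM] study

$$
\begin{aligned}
du_\varepsilon&=(\nu\Delta u_\varepsilon-\nabla p_\varepsilon+f)\,dt+g_1\,dW_1,\qquad \operatorname{div}u_\varepsilon=0&&\text{in }D_\varepsilon,\\
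\varepsilon^2du_\varepsilon&=-(\nu\partial_{\mathbf n}u_\varepsilon-p_\varepsilon\mathbf n+\varepsilon b u_\varepsilon)\,dt+\varepsilon\big(g_{21}+g_{22}(\cdot/\varepsilon)\big)dW_2&&\text{on }\Gamma_\varepsilon,
\end{aligned}\tag{1}
$$

with $u_\varepsilon=0$ on $\partial D$ and $\nu,b>0$.

**Known results.** The main result of [BEM] (§5.3, Theorem 5.5 and Remark 5.6) is that the zero extensions of $u_\varepsilon$ converge weakly in $L^2(\Omega\times(0,T)\times D)$ to the unique solution of a parabolic stochastic equation. In that equation incompressibility has disappeared, and the boundary noise acts in the volume. We know of no other proof of this theorem.

Wang and Duan [WD] had treated the scalar analogue, with convergence in law. Bessaih and Maris [BM] applied the method of [BEM] to a slip condition with a different scaling. For the stationary Stokes system with Fourier or slip conditions, see Conca [C] and Cioranescu, Donato and Ene [CDE].

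**What is new.** We prove the theorem under the hypotheses of [BEM], replacing each main step by a shorter one.

| In [BEM] | Here |
|---|---|
| Itô formula, Burkholder–Davis–Gundy and Gronwall estimates | The identity $2\int_0^\infty\lVert e^{-tA}h\rVert^2dt=(h,A^{-1}h)$ |
| Construction and estimate of a stochastic pressure | Test functions that are divergence free in the fluid |
| Two-scale compactness with parameters $(\omega,t)$ | Rellich's theorem on $D$ |
| An auxiliary Neumann problem for each boundary noise mode | Averages over cells |
| Separate limits for three stochastic integrals | One use of the Itô isometry |

We also obtain strong convergence (Theorem 1(iii)), and we close a gap. The proof in [BEM] relies on a uniform bound for $\mathbb E\int_0^T\|\nabla u_\varepsilon\|^2dt$, and Proposition 7 shows that this bound fails for (1).

**Credit for the method.** Oscillating test functions are due to Tartar [MT], and the extension into the holes to Cioranescu and Saint Jean Paulin [CS]. Cell averages are familiar from periodic unfolding. Passing from resolvents to semigroups is the Trotter–Kato principle; see [ZP] for variable spaces, [CtE] for weak versus strong convergence, and [KvN] for stochastic equations.

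The usual form of that principle concerns bounded data, whereas the noise coefficients in (1) can have norm of order $\varepsilon^{-1/2}$ in the state space. Our observation is that they converge in $H^{-1}(D)$, and that by the identity in the table this is enough. No homogenization or semigroup convergence theorem is quoted in the proof.

## 2. Setting and theorem

Function spaces consist of vector fields, except where pressures or divergences are meant. We write $(\nabla v)_{ij}=\partial_jv_i$ and sum over repeated indices. The small parameter $\varepsilon$ tends to zero along a sequence, and constants $c,C>0$ do not depend on it.

**Geometry.** Let $D\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain, and let $Y=(0,1)^n$. Let $O\Subset Y$ be a nonempty smooth open set such that $Y^*=Y\setminus\overline O$ is connected. (Connectedness is tacit in [BEM], whose Theorem 4.4 requires it.) Put $\theta=|Y^*|$ and $\sigma=|\partial O|$.

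A *cell* is a cube $\varepsilon(k+Y)\Subset D$ with $k\in\mathbb Z^n$, and its hole is $\varepsilon(k+O)$. Let $\widehat D_\varepsilon$ be the union of the cells and $O_\varepsilon$ the union of their holes. Set $D_\varepsilon=D\setminus\overline{O_\varepsilon}$ and $\Gamma_\varepsilon=\partial O_\varepsilon$. Then
$$|D\setminus\widehat D_\varepsilon|\to0,\qquad \chi_\varepsilon:=1_{D_\varepsilon}\overset{*}{\rightharpoonup}\theta\quad\text{in }L^\infty(D).$$
A tilde denotes extension by zero from $D_\varepsilon$ to $D$.

**Forces.** Let $f\in L^2(0,T;L^2(D))$. In [BEM], $W_1,W_2$ are independent Wiener processes with trace-class covariances $Q_1,Q_2$. The deterministic operators $g_1Q_1^{1/2}$, $g_{21}Q_2^{1/2}$, $g_{22}Q_2^{1/2}$ are Hilbert–Schmidt, continuously in time, into the three factors of
$$\mathcal G=L^2(D)\times H^1(D)\times L^2(\partial O).$$
Expanding $W_1,W_2$ in independent real Brownian motions $\beta_j$ gives
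$$(g_1dW_1,\,g_{21}dW_2,\,g_{22}dW_2)=\sum_jG_j(t)\,d\beta_j,\qquad \sum_j\int_0^T\|G_j\|_{\mathcal G}^2\,dt<\infty.\tag{2}$$
We use only (2). Put
$$F=(f,0,0),\qquad Z(t)=\int_0^tF\,ds+\sum_j\int_0^tG_j\,d\beta_j .$$

**Weak formulation.** Let $L_\varepsilon=L^2(D_\varepsilon)\times L^2(\Gamma_\varepsilon)$. For $g=(g^1,g^2,g^3)\in\mathcal G$, with $g^3$ extended periodically, define
$$
\begin{gathered}
V_\varepsilon=\{v\in H^1(D_\varepsilon):\operatorname{div}v=0,\ v|_{\partial D}=0\},\qquad
a_\varepsilon(z,v)=\nu\int_{D_\varepsilon}\nabla z:\nabla v+\varepsilon b\int_{\Gamma_\varepsilon}z\cdot v,\\
J_\varepsilon v=(v|_{D_\varepsilon},\,\varepsilon v|_{\Gamma_\varepsilon}),\qquad
I_\varepsilon g=\big(g^1|_{D_\varepsilon},\ g^2|_{\Gamma_\varepsilon}+g^3(\cdot/\varepsilon)\big).
\end{gathered}
$$
Let $H_\varepsilon$ be the closure of $J_\varepsilon V_\varepsilon$ in $L_\varepsilon$. With $X_\varepsilon=J_\varepsilon u_\varepsilon$, the weak form of (1) is
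$$(X_\varepsilon(t),J_\varepsilon v)+\int_0^ta_\varepsilon(u_\varepsilon,v)\,ds=(X_\varepsilon^0+I_\varepsilon Z(t),J_\varepsilon v)\qquad(v\in V_\varepsilon).\tag{3}$$
The initial value $X^0_\varepsilon=(u^0_\varepsilon,\varepsilon v^0_\varepsilon)\in H_\varepsilon$ is $\mathcal F_0$-measurable and satisfies
$$\mathbb E\|u^0_\varepsilon\|^2_{L^2(D_\varepsilon)}+\varepsilon\,\mathbb E\|v^0_\varepsilon\|^2_{L^2(\Gamma_\varepsilon)}\le C.\tag{4}$$
As in [BEM], we pass to a subsequence along which the initial data converge, and define the $\mathcal F_0$-measurable field $u_0$ by
$$\widetilde u^0_\varepsilon\rightharpoonup\theta u_0\quad\text{in }L^2(\Omega\times D).\tag{5}$$

**Cell problem.** Let $H^1_\#$ be the space of restrictions to $Y^*$ of periodic $H^1_{\rm loc}(\mathbb R^n)$ fields. For a matrix $\Lambda$, we seek $w_\Lambda\in H^1_\#$ of mean zero and $q_\Lambda\in L^2(Y^*)$ such that
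$$\operatorname{tr}(\Lambda+\nabla w_\Lambda)=0\ \text{ in }Y^*,\qquad \int_{Y^*}\Sigma_\Lambda:\nabla\psi=0\quad(\psi\in H^1_\#),\tag{6}$$
where $\Sigma_\Lambda=1_{Y^*}\big(\nu(\Lambda+\nabla w_\Lambda)-q_\Lambda\mathrm{Id}\big)$. The effective tensor is $\mathcal C\Lambda=\int_Y\Sigma_\Lambda$.

**Theorem 1.**

(i) *Problems (3) and (6) are uniquely solvable, and $\mathcal C$ is symmetric and positive definite. The equation*
$$\theta\,du=\big[\operatorname{div}(\mathcal C\nabla u)-\sigma bu+\theta f\big]dt+\theta g_1\,dW_1+\Big(\sigma g_{21}+\int_{\partial O}g_{22}\Big)dW_2,\qquad u(0)=u_0,\tag{7}$$
*has a unique solution $u\in L^2\big(\Omega;C([0,T];L^2(D))\cap L^2(0,T;H^1_0(D))\big)$.*

(ii) *We have $\widetilde u_\varepsilon\rightharpoonup u^*:=\theta u$ weakly in $L^2(\Omega\times(0,T)\times D)$.*

(iii) *Suppose that the convergence (5) is strong in $L^2(\Omega;H^{-1}(D))$, which is automatic for deterministic initial data. Then*
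$$\mathbb E\int_0^T\Big(\|u_\varepsilon-u\|^2_{L^2(D_\varepsilon)}+\varepsilon^2\|u_\varepsilon\|^2_{L^2(\Gamma_\varepsilon)}\Big)dt\to0.$$

Equation (7) is the equation expressed by the limiting variational identity at the end of [BEM, §5.1]. When that identity is rewritten in their §5.3, the sign of the $b$-term is reversed and factors $1/\theta$ are dropped. We have corrected these slips.

## 3. Preliminaries

We use the extension, trace, Poincaré and Rellich theorems on fixed Lipschitz domains. We also use that $k(\cdot/\varepsilon)\rightharpoonup\int_Yk$ in $L^2(D)$ for periodic $k\in L^2_{\rm loc}$. Two further textbook facts are needed.

**(B) Bogovskii's theorem** [G, §III.3]. On a bounded Lipschitz domain $U$, the divergence has a bounded linear right inverse $B$ from the mean-zero functions in $L^2(U)$ to $H^1_0(U)$. It maps $C_c^\infty$ functions to $C_c^\infty$ fields.

**(L) Linear equations** [DZ, Chs. 5–6], [PR, Ch. 4]. Let $V\subset H$ be a dense continuous embedding of separable Hilbert spaces. Let $A$ be the self-adjoint operator of a bounded, symmetric, coercive form on $V$. Take deterministic $H$-valued coefficients $F,G_j$, square integrable as in (2), and an $\mathcal F_0$-measurable initial value in $L^2(\Omega;H)$. Then
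$$dX+AX\,dt=F\,dt+\sum_jG_j\,d\beta_j$$
has a unique adapted weak solution in $L^2(\Omega;C([0,T];H)\cap L^2(0,T;V))$, given by the variation of constants formula.

For such an operator, the spectral theorem gives
$$\int_0^\infty e^{-\lambda t}e^{-tA}h\,dt=(\lambda+A)^{-1}h\quad(\lambda\ge0),\qquad 2\int_0^\infty\|e^{-tA}h\|^2dt=(h,A^{-1}h).\tag{8}$$

### Filling the holes

**Lemma 2.**

(a) *There is a linear extension $V_\varepsilon\to H^1_0(D)$ with $\|v\|_{H^1(D)}\le C\|\nabla v\|_{L^2(D_\varepsilon)}$.*

(b) *For each $k\in L^2(D_\varepsilon)$ there is $r\in H^1_0(D)$ with $\operatorname{div}r=k$ in $D_\varepsilon$ and $\|r\|_{H^1}\le C\|k\|_{L^2}$. The same holds with $(Y,Y^*)$ in place of $(D,D_\varepsilon)$.*

*Proof.* (a) Fix a bounded extension $E:H^1(Y^*)\to H^1(Y)$, and let $m$ be the mean of $v$ over $Y^*$. By Poincaré's inequality, the extension $m+E(v-m)$ has gradient bounded in $L^2(Y)$ by $C\|\nabla v\|_{L^2(Y^*)}$. This estimate is scale invariant. Apply it in each cell, then use Poincaré's inequality on $D$.

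(b) Extend $k$ to the holes by the constant $-|O_\varepsilon|^{-1}\int_{D_\varepsilon}k$. The extension has mean zero, and its norm is at most $C\|k\|$ because $|O_\varepsilon|\ge c$. Apply (B) on $D$. The argument on $Y$ is the same. ∎

### Proof of Theorem 1(i)

By Lemma 2(b), $\operatorname{div}:H^1_\#\to L^2(Y^*)$ is onto. Hence $\frac\nu2\int_{Y^*}|\Lambda+\nabla w|^2$ has a unique mean-zero minimizer subject to $\operatorname{div}w=-\operatorname{tr}\Lambda$, with a unique Lagrange multiplier. The optimality conditions of this convex problem are exactly (6).

Taking $\psi=w_{\Lambda'}$ in (6) gives
$$\mathcal C\Lambda:\Lambda'=\int_{Y^*}\Sigma_\Lambda:(\Lambda'+\nabla w_{\Lambda'})=\nu\int_{Y^*}(\Lambda+\nabla w_\Lambda):(\Lambda'+\nabla w_{\Lambda'}).$$
So $\mathcal C$ is symmetric and nonnegative. If $\mathcal C\Lambda:\Lambda=0$, then $\Lambda y+w_\Lambda$ is constant on $Y^*$, and periodicity forces $\Lambda=0$.

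Let $H$ be $L^2(D)$ with the inner product $\theta\int_Dz\cdot v$. Let $A$ be the operator in $H$ of the form
$$a(z,v)=\int_D\mathcal C\nabla z:\nabla v+\sigma b\int_Dz\cdot v\qquad(z,v\in H^1_0(D)).$$
Then (7) reads
$$du+Au\,dt=I\,dZ,\qquad\text{where}\quad Ig=g^1+\theta^{-1}\Big(\sigma g^2+\int_{\partial O}g^3\Big).$$
Likewise, $a_\varepsilon$ is coercive by Lemma 2(a), and so defines an operator $A_\varepsilon$ in $H_\varepsilon$. With $\Pi_\varepsilon:L_\varepsilon\to H_\varepsilon$ the orthogonal projection, (3) reads $dX_\varepsilon+A_\varepsilon X_\varepsilon\,dt=\Pi_\varepsilon I_\varepsilon\,dZ$. Both equations are covered by (L). ∎

From now on we write
$$S(t)=e^{-tA},\qquad S_\varepsilon(t)=e^{-tA_\varepsilon}\Pi_\varepsilon .$$
For $h\in L_\varepsilon$, let $J_\varepsilon^*h\in H^{-1}(D)$ be the functional $v\mapsto(h,J_\varepsilon v)$.

### Surface integrals

**Lemma 3.**

(a) *We have $\varepsilon\|v\|^2_{L^2(\Gamma_\varepsilon)}\le C\|v\|^2_{H^1(D)}$. If $z_\varepsilon\rightharpoonup z$ and $v_\varepsilon\rightharpoonup v$ in $H^1(D)$, then*
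$$\varepsilon\int_{\Gamma_\varepsilon}z_\varepsilon\cdot v_\varepsilon\to\sigma\int_Dz\cdot v,\qquad (J_\varepsilon z_\varepsilon,J_\varepsilon v_\varepsilon)\to(z,v)_H.$$

(b) *For $g\in\mathcal G$ we have $\|J_\varepsilon^*I_\varepsilon g\|_{H^{-1}}\le C\|g\|_{\mathcal G}$, and $J_\varepsilon^*I_\varepsilon g\to\theta Ig$ in $H^{-1}(D)$.*

*Proof.* Let $\bar v$ equal the mean of $v$ on each cell, and zero outside the cells. The trace and Poincaré inequalities on $Y$, rescaled and summed over the cells, give
$$\varepsilon\|v-\bar v\|^2_{L^2(\Gamma_\varepsilon)}+\|v-\bar v\|^2_{L^2(\widehat D_\varepsilon)}\le C\varepsilon^2\|\nabla v\|^2_{L^2(D)}.\tag{9}$$
A change of variables gives
$$\varepsilon\int_{\Gamma_\varepsilon}\bar z\cdot\bar v=\sigma\int_D\bar z\cdot\bar v,\qquad \varepsilon\int_{\Gamma_\varepsilon}g^3(\cdot/\varepsilon)\cdot\bar v=\int_{\partial O}g^3\cdot\int_D\bar v,\tag{10}$$
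and also $\varepsilon\|g^3(\cdot/\varepsilon)\|^2_{L^2(\Gamma_\varepsilon)}\le|D|\,\|g^3\|^2$. The bounds in (a) and (b) follow.

For the limits, (9) lets us replace $z_\varepsilon,v_\varepsilon$ in the surface integrals by $\bar z_\varepsilon,\bar v_\varepsilon$, with error $O(\varepsilon)$. By (9) and Rellich's theorem, $\bar z_\varepsilon\to z$ and $\bar v_\varepsilon\to v$ in $L^2(D)$. Now (10) and $\chi_\varepsilon\overset*\rightharpoonup\theta$ give (a). They also give
$$\langle J_\varepsilon^*I_\varepsilon g-\theta Ig,\,v_\varepsilon\rangle\to0$$
for every weakly convergent sequence $v_\varepsilon$ in $H^1_0(D)$. Choose unit vectors $v_\varepsilon$ attaining the norms of these functionals. Every subsequence has a weakly convergent subsequence, so the norms tend to zero. ∎

## 4. Proof of convergence

### Step 1. The stationary problem

For $h_\varepsilon\in L_\varepsilon$ and $\lambda\ge0$ we have $(\lambda+A_\varepsilon)^{-1}\Pi_\varepsilon h_\varepsilon=J_\varepsilon z_\varepsilon^\lambda$, where $z_\varepsilon^\lambda\in V_\varepsilon$ solves
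$$\lambda(J_\varepsilon z_\varepsilon^\lambda,J_\varepsilon v)+a_\varepsilon(z_\varepsilon^\lambda,v)=(h_\varepsilon,J_\varepsilon v)\qquad(v\in V_\varepsilon).\tag{11}$$
Extend $z_\varepsilon^\lambda$ to $D$ by Lemma 2(a). Testing with $z_\varepsilon^\lambda$ gives
$$\|z_\varepsilon^\lambda\|_{H^1(D)}\le C\|J_\varepsilon^*h_\varepsilon\|_{H^{-1}}.\tag{12}$$

**Proposition 4.** *Let $h\in H$, and suppose that $J_\varepsilon^*h_\varepsilon\to\theta h$ in $H^{-1}(D)$. Then $z_\varepsilon^\lambda\rightharpoonup z^\lambda:=(\lambda+A)^{-1}h$ in $H^1_0(D)$.*

*Proof.* Drop the superscript $\lambda$. By (12), it suffices to identify the weak limit $z$ of an arbitrary weakly convergent subsequence.

Let $w_{ij},\Sigma_{ij}$ be the cell quantities for the matrix units $e_{ij}$. We regard them as periodic functions on $\mathbb R^n$, with $w_{ij}\in H^1_{\rm loc}$. Periodizing a test function in (6) shows that $\operatorname{div}\Sigma_{ij}=0$ in $\mathbb R^n$.

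Fix $\phi\in C_c^\infty(D)$. For small $\varepsilon$ its support is covered by the closed cells. Put
$$\psi_\varepsilon=\phi+\varepsilon w_{ij}(x/\varepsilon)\,\partial_j\phi_i,\qquad M_\varepsilon=\big(e_{ij}+\nabla w_{ij}(x/\varepsilon)\big)\partial_j\phi_i .$$
Then $\nabla\psi_\varepsilon=M_\varepsilon+O(\varepsilon)$ in $L^2(D)$. The field $M_\varepsilon$ is bounded in $L^2(D)$ and trace free in $D_\varepsilon$. Hence $\|\operatorname{div}\psi_\varepsilon\|_{L^2(D_\varepsilon)}=O(\varepsilon)$.

Use Lemma 2(b) to subtract a field of $H^1$ norm $O(\varepsilon)$ with this divergence. We obtain $\phi_\varepsilon\in H^1_0(D)$ such that
$$\phi_\varepsilon|_{D_\varepsilon}\in V_\varepsilon,\qquad \nabla\phi_\varepsilon=M_\varepsilon+O(\varepsilon)\ \text{ in }L^2(D),\qquad \phi_\varepsilon\rightharpoonup\phi\ \text{ in }H^1_0(D).$$
Using first $\mathrm{Id}:\nabla z_\varepsilon=0$ in $D_\varepsilon$, and then $\operatorname{div}\Sigma_{ij}=0$, we find
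$$
\begin{aligned}
\nu\int_{D_\varepsilon}\nabla z_\varepsilon:\nabla\phi_\varepsilon
&=\int_D\partial_j\phi_i\;\Sigma_{ij}(x/\varepsilon):\nabla z_\varepsilon+O(\varepsilon)\\
&=-\int_D\Sigma_{ij}(x/\varepsilon):(z_\varepsilon\otimes\nabla\partial_j\phi_i)+O(\varepsilon).
\end{aligned}
$$
In $L^2(D)$ we have $z_\varepsilon\to z$ strongly and $\Sigma_{ij}(\cdot/\varepsilon)\rightharpoonup\mathcal Ce_{ij}$. So the last expression tends to
$$-\int_D\mathcal Ce_{ij}:(z\otimes\nabla\partial_j\phi_i)=\int_D\mathcal C\nabla\phi:\nabla z .$$
Now take $v=\phi_\varepsilon$ in (11). Lemma 3(a) and the hypothesis on $h_\varepsilon$ handle the remaining terms, and we get
$$\lambda(z,\phi)_H+a(z,\phi)=(h,\phi)_H .$$
Thus $z=(\lambda+A)^{-1}h$. ∎

### Step 2. The semigroups

For $y\in H$ put $\iota_\varepsilon y=(y|_{D_\varepsilon},0)\in L_\varepsilon$.

**Proposition 5.** *For every $h_\varepsilon\in L_\varepsilon$,*
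$$\int_0^\infty\|S_\varepsilon(t)h_\varepsilon\|^2dt\le C\|J_\varepsilon^*h_\varepsilon\|^2_{H^{-1}}.\tag{13}$$
*Under the hypothesis of Proposition 4,*
$$\int_0^\infty\|S_\varepsilon(t)h_\varepsilon-\iota_\varepsilon S(t)h\|^2dt\to0.$$

*Proof.* Write $x_\varepsilon=S_\varepsilon(\cdot)h_\varepsilon$ and $x=S(\cdot)h$. Their norms and inner products are taken in $L^2(0,\infty;L_\varepsilon)$ and $L^2(0,\infty;H)$. By (8),
$$2\|x_\varepsilon\|^2=\langle J_\varepsilon^*h_\varepsilon,z^0_\varepsilon\rangle .$$
Together with (12), this proves (13). By Proposition 4 the right side tends to $(h,z^0)_H=2\|x\|^2$.

Let $y(t)=e^{-\lambda t}\phi$, with $\lambda>0$ and $\phi\in H$. By (8) and Proposition 4,
$$(x_\varepsilon,\iota_\varepsilon y)=\int_{D_\varepsilon}z_\varepsilon^\lambda\cdot\phi\ \longrightarrow\ (z^\lambda,\phi)_H=(x,y).$$
These $y$ span a dense subspace, because the Laplace transform is injective. Since $x_\varepsilon$ is bounded, the limit holds for every $y\in L^2(0,\infty;H)$, and in particular for $y=x$.

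Finally, $\|\iota_\varepsilon x\|\to\|x\|$ because $\chi_\varepsilon\overset*\rightharpoonup\theta$. Hence
$$\|x_\varepsilon-\iota_\varepsilon x\|^2\to\|x\|^2-2\|x\|^2+\|x\|^2=0.\qquad∎$$

### Step 3. Proof of Theorem 1(ii) and (iii)

For $g\in\mathcal G$ define
$$K_\varepsilon(t)g=S_\varepsilon(t)I_\varepsilon g-\iota_\varepsilon S(t)Ig,\qquad \rho_\varepsilon(g)=\int_0^\infty\|K_\varepsilon(t)g\|^2dt .$$
By Lemma 3(b) and Proposition 5,
$$\rho_\varepsilon(g)\le C\|g\|_{\mathcal G}^2,\qquad \rho_\varepsilon(g)\to0.\tag{14}$$
Put $d_\varepsilon=X_\varepsilon^0-\iota_\varepsilon u_0$. Subtracting the two variation of constants formulas gives
$$X_\varepsilon(t)-\iota_\varepsilon u(t)=S_\varepsilon(t)d_\varepsilon+K_\varepsilon(t)(u_0,0,0)+\int_0^tK_\varepsilon(t-s)F(s)\,ds+\sum_j\int_0^tK_\varepsilon(t-s)G_j(s)\,d\beta_j(s).$$
By Cauchy–Schwarz, the Itô isometry and Fubini's theorem, the squared norms of the last three terms in $L^2(\Omega\times(0,T);L_\varepsilon)$ are at most
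$$\mathbb E\,\rho_\varepsilon(u_0,0,0),\qquad T\int_0^T\rho_\varepsilon(F(s))\,ds,\qquad \sum_j\int_0^T\rho_\varepsilon(G_j(s))\,ds .$$
All three tend to zero by (2), (14) and dominated convergence.

It remains to treat $S_\varepsilon(\cdot)d_\varepsilon$. By Lemma 3(a), the functional $v\mapsto\varepsilon^2\int_{\Gamma_\varepsilon}v^0_\varepsilon\cdot v$ has $H^{-1}$ norm at most $C\varepsilon^{3/2}\|v_\varepsilon^0\|_{L^2(\Gamma_\varepsilon)}$. Also $\chi_\varepsilon u_0\to\theta u_0$ in $L^2(\Omega;H^{-1})$, by the compactness of $L^2(D)\subset H^{-1}(D)$ and dominated convergence. Therefore, by (4),
$$J_\varepsilon^*d_\varepsilon=(\widetilde u^0_\varepsilon-\theta u_0)+o(1)\quad\text{in }L^2(\Omega;H^{-1}(D)).\tag{15}$$
Now (13) proves (iii). In the general case it shows that $X_\varepsilon$ is bounded in $L^2(\Omega\times(0,T);L_\varepsilon)$.

For (ii), let $\xi\in L^2(\Omega)$ be a real random variable. By (5), $\mathbb E[\xi(\widetilde u^0_\varepsilon-\theta u_0)]$ tends to zero weakly in $L^2(D)$, hence strongly in $H^{-1}(D)$. Apply (13) to $\mathbb E[\xi d_\varepsilon]$ and use (15). This gives
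$$\mathbb E\big[\xi(X_\varepsilon-\iota_\varepsilon u)\big]\to0\quad\text{in }L^2(0,T;L_\varepsilon).\tag{16}$$
Products $\xi(\omega)y(t,x)$ span a dense subspace of $L^2(\Omega\times(0,T)\times D)$. So the bounded sequence $\widetilde u_\varepsilon-\chi_\varepsilon u$ tends weakly to zero. Since $\chi_\varepsilon u\rightharpoonup\theta u$, this proves (ii). ∎

## 5. Complements

Theorem 1 is now proved. This section recovers the two-scale limits found along the way in [BEM] and completes the comparison with that paper.

### The corrector and the pressure

Let
$$U_\varepsilon(t)=\int_0^tu_\varepsilon\,ds,\qquad U(t)=\int_0^tu\,ds,\qquad R_\varepsilon=X_\varepsilon^0+I_\varepsilon Z-X_\varepsilon .$$
By (3), $a_\varepsilon(U_\varepsilon,v)=(R_\varepsilon,J_\varepsilon v)$ on $V_\varepsilon$. Lemma 2(b) therefore gives a unique time-integrated pressure $P_\varepsilon(t)\in L^2(D_\varepsilon)$ with
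$$a_\varepsilon(U_\varepsilon,v)-\int_{D_\varepsilon}P_\varepsilon\operatorname{div}v=(R_\varepsilon,J_\varepsilon v)\qquad(v\in H^1_0(D)).\tag{17}$$
By (12) and Lemma 2(b),
$$\|U_\varepsilon\|_{H^1}+\|P_\varepsilon\|_{L^2}\le C\|J_\varepsilon^*R_\varepsilon\|_{H^{-1}}.$$
By Lemma 3 and the bound on $X_\varepsilon$, both $\|J_\varepsilon^*R_\varepsilon\|_{H^{-1}}$ and $\varepsilon^{1/2}\|R_\varepsilon\|_{L_\varepsilon}$ are bounded in $L^2(\Omega\times(0,T))$.

As in [BEM], we say that $k_\varepsilon$ *two-scale converges* to $k$ if
$$\mathbb E\int_0^T\!\!\int_Dk_\varepsilon\cdot\Psi(\omega,t,x,x/\varepsilon)\to\mathbb E\int_0^T\!\!\int_D\!\int_Yk\cdot\Psi$$
for all $\Psi\in L^2(\Omega\times(0,T)\times D;C_{\rm per}(Y))$.

**Corollary 6.** *The sequences $\widetilde u_\varepsilon$, $\widetilde{\nabla U_\varepsilon}$ and $\widetilde P_\varepsilon$ two-scale converge to*
$$1_{Y^*}u,\qquad 1_{Y^*}(\nabla U+\nabla_yw_{\nabla U}),\qquad 1_{Y^*}q_{\nabla U}.$$

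*Proof.* All three sequences are bounded, so it suffices to use test functions that are products of functions of the separate variables. The first limit then follows from (16).

For the other two, fix a real $\xi\in L^2(\Omega\times(0,T))$. Let $z_\varepsilon,\pi_\varepsilon,z$ be the integrals of $\xi U_\varepsilon,\xi P_\varepsilon,\xi U$ over $\Omega\times(0,T)$. Extend $z_\varepsilon$ by Lemma 2(a). It is bounded in $H^1_0(D)$, and $\chi_\varepsilon z_\varepsilon\rightharpoonup\theta z$ by Theorem 1(ii). So $z_\varepsilon\rightharpoonup z$ in $H^1_0(D)$.

We apply deterministic two-scale compactness, for bounded sequences in $L^2$ and in $H^1$ ([N]; [A, Theorem 1.2 and Proposition 1.14]). Along a subsequence, $\widetilde\pi_\varepsilon$ and $\nabla z_\varepsilon$ have two-scale limits $\pi$ and $\nabla z+\nabla_yz_1$, with $z_1\in L^2(D;H^1_{\rm per}(Y))$. Multiplication by $\chi_\varepsilon$ multiplies these limits by $1_{Y^*}$. In particular, $\operatorname{tr}(\nabla z+\nabla_yz_1)=0$ in $D\times Y^*$.

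Integrate (17) against $\xi$, and take $v=\varepsilon\eta(x)\psi(x/\varepsilon)$ with a scalar $\eta\in C_c^\infty(D)$ and a smooth periodic $\psi$. Since $\|J_\varepsilon v\|=O(\varepsilon)$, the right side is $O(\varepsilon^{1/2})$. The surface term in $a_\varepsilon$ is $O(\varepsilon)$. Hence
$$\int_D\eta\int_{Y^*}\big(\nu(\nabla z+\nabla_yz_1)-\pi\,\mathrm{Id}\big):\nabla\psi=0 .$$
For almost every $x$, this is (6) with $\Lambda=\nabla z(x)$. Uniqueness and linearity in $\Lambda$ finish the proof. ∎

### The gradient of the velocity is not bounded

Dividing the boundary condition in (1) by $\varepsilon$ shows that $\varepsilon u_\varepsilon|_{\Gamma_\varepsilon}$ has noise coefficient $g_{21}+g_{22}(\cdot/\varepsilon)$. The abstract equation [BEM, (2.6)–(2.7)] has an extra factor $\varepsilon$ there. The uniform estimate [BEM, (3.8)] is derived with that factor, but the limit is computed without it. For (1), the estimate is false.

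**Proposition 7.** *There are data satisfying all the hypotheses for which*
$$\mathbb E\int_0^T\|\nabla u_\varepsilon\|^2_{L^2(D_\varepsilon)}dt\ge c/\varepsilon .$$

*Proof.* Let $\delta$ be the signed distance to $\partial O$, and put $\tau=(\partial_2\delta,-\partial_1\delta,0,\dots,0)$ near $\partial O$. Then $\operatorname{div}\tau=0$ and $\tau\cdot\nabla\delta=0$. Also $\tau\ne0$ at a point of $\partial O$ where $y_1$ is maximal. Let all data vanish except $G_1=(0,0,\tau)$, and put $h_\varepsilon=\Pi_\varepsilon I_\varepsilon G_1$.

Choose $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta(0)=1$. In each cell, with $y=x/\varepsilon-k$, set
$$v_\varepsilon(x)=\zeta(\delta(y)/\varepsilon)\,\tau(y),$$
and set $v_\varepsilon=0$ outside the cells. This field belongs to $V_\varepsilon$, is uniformly bounded, and is supported in a set of volume $O(\varepsilon)$. Therefore
$$\|J_\varepsilon v_\varepsilon\|^2\le C\varepsilon,\qquad (h_\varepsilon,J_\varepsilon v_\varepsilon)=|\widehat D_\varepsilon|\int_{\partial O}|\tau|^2\ge c .$$
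So $\|h_\varepsilon\|^2\ge c/\varepsilon$. Itô's formula gives
$$\mathbb E\|X_\varepsilon(T)\|^2+2\,\mathbb E\int_0^Ta_\varepsilon(u_\varepsilon,u_\varepsilon)\,dt=T\|h_\varepsilon\|^2 .$$
The first term equals $\int_0^T\|S_\varepsilon(t)I_\varepsilon G_1\|^2dt$, which is bounded by (13) and Lemma 3(b). Finally, $a_\varepsilon(v,v)\le C\|\nabla v\|^2_{L^2(D_\varepsilon)}$ by Lemmas 2(a) and 3(a). ∎

Thus the time integration of the gradient in Corollary 6 cannot be removed.

### Agreement of the function spaces

In [BEM] the energy space is defined as the closure of the smooth fields in $V_\varepsilon$. This closure is all of $V_\varepsilon$. To see this, extend $v\in V_\varepsilon$ to $H^1_0(D)$. Its divergence $k$ is an $L^2$ limit of mean-zero functions $k_m\in C_c^\infty(O_\varepsilon)$. The solenoidal field $v-Bk\in H^1_0(D)$ is an $H^1$ limit of solenoidal fields $\varphi_m\in C_c^\infty(D)$ [T, Ch. I, Theorem 1.6]. The smooth fields $\varphi_m+Bk_m$ are divergence free in $D_\varepsilon$ and converge to $v$.
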